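\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sg}[1]{\mathrm{S}_{#1}}
\newcommand{\Ag}[1]{\mathrm{A}_{#1}}
\newcommand{\Dg}{\mathrm{D}_4}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\subset}{\subseteq}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
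\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Galois closure data without \'etale or monogenic hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biesel attached a set of $G$-closure data to each rank-$n$ algebra over a commutative ring and each subgroup $G\subset\Sg n$. He showed that the $\Dg$-closure data of a monogenic quartic algebra are the roots of its cubic resolvent.
We classify the $\Dg$-closure data of every quartic algebra over every ring: they are the normalized quadratic forms satisfying a d'Alembert functional equation.
A cubic algebra parameterizes them if and only if no geometric fiber is both local and nonmonogenic.
In rank $n$, we show that $G$-closure data are always parameterized by an algebra of rank $(\Sg n:G)$ if and only if $G$ contains a conjugate of $\Ag{n-1}$.
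For generically \'etale algebras with $n\geq 26$ and $n!$ invertible, we decide for every group and every algebra whether such a parameterization exists.
We also classify, for every $G$, the closure data of monogenic algebras over arbitrary rings and of arbitrary algebras over normal domains.
\end{abstract}

\tableofcontents

\section{Introduction}

Bhargava and Satriano \cite{BS} defined an $\Sg n$-closure for algebras that are locally free of rank $n$ over a commutative ring, and asked for an analogue for other permutation groups.
Biesel \cite{Bie} supplied one by introducing \emph{$G$-closure data}, whose existence plays the role of the statement that the Galois group lies in $G$.
He classified these data for \'etale algebras and, using the discriminant algebra of \cite{BG}, for $G=\Ag n$.
He also treated monogenic algebras under a hypothesis on the ring and the group, and he removed that hypothesis for $G=\Dg$. Thus over any ring $R$, the $\Dg$-closure data of a quartic algebra $R[x]/(f)$ are the roots of the cubic resolvent of $f$ \cite[Theorem 7.14]{Bie}.
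Ferrario \cite{Ferrario} treated the Klein and cyclic groups of order four, again for monogenic algebras.
Our purpose is to find out what happens for algebras that are neither \'etale nor monogenic.

For $\Dg$ we obtain a complete answer.
If $A$ is any quartic algebra over any ring, its $\Dg$-closure data correspond to the quadratic forms $q$ on $A$ that satisfy the identities
\[
q(1+\epsilon a)=2+\epsilon\Tr(a)\quad(\epsilon^2=0),\qquad
q(ab^2)-q(b)q(ab)+\Nm(b)q(a)=0.
\]
One might hope for more, namely that they correspond to the homomorphisms $C\to R$ from a cubic resolvent ring $C$ in the sense of Bhargava \cite{Bha} and Wood \cite{Wood}.
This is false, even for $R[x,y]/(x^2,y^2)$.
It holds compatibly with base change exactly when no geometric fiber of $A$ is both local and nonmonogenic.

The same question makes sense in every rank.
The $G$-closure data of $A$ and of its base changes are represented by an $R$-algebra $\Delta^G(A)$, which we call the \emph{resolvent algebra}. For the trivial group it is the $\Sg n$-closure.
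As in classical Galois theory, one would like it to be locally free of rank $(\Sg n:G)$.
This is known for $G=\Ag n$ \cite{BG}.
For the $\Sg n$-closure it is known when $A$ is \'etale, locally monogenic, of rank at most $3$, or a product of such algebras \cite{BS}, and for the rings of primitive binary forms \cite{AGL}.
It is known to fail for $k[x,y,z]/(x,y,z)^2$, whose $\Sg4$-closure has dimension $32$ \cite{BS}; see \cite{Gio} for further computations.

We find two reasons for a resolvent algebra to have the expected rank.
Either the group is \emph{large}, meaning that it contains a conjugate of $\Ag{n-1}$, or the algebra is \emph{almost monogenic}, meaning that every local factor of every geometric fiber is monogenic or three-dimensional.
The first condition is always sufficient.
The second is sufficient when the polynomial invariants of $G$ are Cohen--Macaulay, for instance when $|G|$ is invertible.
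Conversely, no other group works for all algebras, and no other algebra works for the single group $\Sg2\times\Sg{n-2}$.
Moreover, if $A$ is generically \'etale over a domain, $n!$ is invertible, and $n\geq26$, then
\[
\Delta^G(A)\text{ is flat}\quad\Longleftrightarrow\quad
G\text{ is large or }A\text{ is almost monogenic}.
\]
For the $\Sg n$-closure the bound on $n$ is unnecessary, so we obtain a converse to the local freeness theorems of \cite{BS}.

The paper is arranged as follows.
Section \ref{s-definitions} collects the formal properties of resolvent algebras.
In Section \ref{s-normal} we remove the \'etale hypothesis from Biesel's Galois-theoretic classification \cite[Theorem 4.5]{Bie} when the base is a normal domain.
Section \ref{s-large} treats large groups.
In Section \ref{s-monogenic} we remove the hypothesis on the ring and group from the monogenic classification \cite[Lemma 7.13]{Bie}, and then treat almost monogenic algebras.
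The converse results are Theorems \ref{main-separate} and \ref{main-joint}, proved in Section \ref{s-excess}.
Finally, Section \ref{s-D4} contains the classification of $\Dg$-closure data (Theorem \ref{main-D4}) and the comparison with cubic resolvents (Theorem \ref{main-cubic}).

\begin{remark}
The displayed equivalence is not proved in the greatest conceivable generality.
For quartic algebras and for complete intersections, we prove the necessity of the condition on the right in all characteristics and for all groups.
For other algebras we leave open residue characteristics $0<p\leq n$, finitely many groups with $n\leq25$, and algebras that are not generically \'etale.
The classification of finite simple groups is used only to treat $2$-homogeneous groups in Theorem \ref{main-joint}(3).
\end{remark}

\section{The Ferrand homomorphism and resolvent algebras}
\label{s-definitions}

All rings are commutative.
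Unless we say otherwise, $A$ is an $R$-algebra that is locally free of rank $n\geq1$.
A \emph{geometric fiber} of $A$ is its base change to an algebraically closed field.
We put $\Gamma^rA=(A^{\otimes r})^{\Sg r}$, and write $a^{(i)}$ for the tensor with $a$ in position $i$ and $1$ elsewhere.
The elementary symmetric polynomials in the $a^{(i)}$ are denoted $e_j(a)$.
They generate $\Gamma^rA$ as an algebra \cite[Lemma 2.3]{Bie}.

Locally $A$ has a basis $\theta_1=1,\theta_2,\dots,\theta_n$, and we call $u=\sum t_i\theta_i\in A[t_1,\dots,t_n]$ the \emph{generic element}.
Its norm is monic in $t_1$, so it is a non-zerodivisor on $M[t_1,\dots,t_n]$ for every $R$-module $M$.
Polynomial identities in elements of $A$ may therefore be checked on the units of all base changes of $A$.

The coefficients of $u^{\otimes r}$ form a basis of $\Gamma^rA$.
Hence linear maps from $\Gamma^rA$ to an $R$-algebra $S$ are the same as forms $D$ of degree $r$ on $A$ with coefficients in $S$.
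Such a map is an algebra homomorphism if and only if $D(1)=1$ and $D(ab)=D(a)D(b)$ identically.
The norm form gives the \emph{Ferrand homomorphism} $\Phi_A\colon\Gamma^nA\to R$ of \cite{Ferrand}.

\begin{definition}
Let $G\subset\Sg n$.
Following \cite{Bie}, a \emph{$G$-closure datum} for $A$ is an extension of $\Phi_A$ to an $R$-algebra homomorphism $(A^{\otimes n})^G\to R$.
The \emph{resolvent algebra} is
\[\Delta^G(A)=(A^{\otimes n})^G\otimes_{\Gamma^nA}R.\]
It has the \emph{expected rank} if it is locally free of rank $(\Sg n:G)$.
We write $\Delta^1(A)$ when $G$ is trivial, and $\Delta_r(A)$ when $G=\Sg r\times\Sg{n-r}$.
\end{definition}

The resolvent algebra is a finitely presented $R$-module whose formation commutes with base change.
Its homomorphisms to an $R$-algebra $R'$ are the $G$-closure data of $R'\otimes A$ \cite[Remark 3.11]{Bie}, so it is the only algebra that parameterizes closure data compatibly with base change.
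If $|G|$ is invertible, averaging identifies $\Delta^G(A)$ with $\Delta^1(A)^G$.

Let $\Omega$ be an algebraically closed field over $R$.
An \emph{ordering} of $A$ over $\Omega$ is a tuple $f=(f_1,\dots,f_n)$ of $R$-algebra homomorphisms $A\to\Omega$ with $\Nm(u)=\prod f_i(u)$.
Thus each homomorphism occurs as often as the dimension of the corresponding local factor of $\Omega\otimes A$, and the orderings form one $\Sg n$-orbit.
The geometric points of a ring of invariants are the orbits of geometric points. Hence the homomorphisms $\Delta^G(A)\to\Omega$ are the $G$-orbits of orderings.

If $A$ is \'etale, then $\Delta^G(A)$ has the expected rank, and the geometric fibers of $\Delta^1(A)$ are the regular representation of $\Sg n$; see \cite[\S4]{Bie}.
We often combine this with \emph{semicontinuity}: the fiber dimension of a finite module can only increase under specialization.
When $n!$ is invertible, this applies to each isotypic component of $\Delta^1(A)$.
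In that case, if $A$ is generically \'etale over a domain, every geometric fiber of $\Delta^1(A)$ contains the regular representation.

The next lemma is a version of the product formulas in \cite{BS,Bie,Gio}.

\begin{lemma}\label{product}
Let $A=A_1\times A_2$, with $A_i$ of rank $n_i$. Then, as $R$-modules,
\[
\Delta^G(A)\cong\bigl(A_1^{\otimes n_1}\otimes A_2^{\otimes n_2}\otimes R[\Sg n/G]\bigr)^{\Sg{n_1}\times\Sg{n_2}}\otimes_{\Gamma^{n_1}A_1\otimes\Gamma^{n_2}A_2}R.
\]
The representation $\Delta^1(A)$ is induced from the representation $\Delta^1(A_1)\otimes\Delta^1(A_2)$ of $\Sg{n_1}\times\Sg{n_2}$.
\end{lemma}

\begin{proof}
The $\Sg n$-module $A^{\otimes n}$ is the direct sum of the modules induced from $A_1^{\otimes j}\otimes A_2^{\otimes(n-j)}$, and correspondingly $\Gamma^nA=\prod_j\Gamma^jA_1\otimes\Gamma^{n-j}A_2$.
Since $\Nm(a_1,a_2)=\Nm(a_1)\Nm(a_2)$, the map $\Phi_A$ is projection onto the factor $j=n_1$ followed by $\Phi_{A_1}\otimes\Phi_{A_2}$.
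Both claims follow, using $(A^{\otimes n})^G=(A^{\otimes n}\otimes R[\Sg n/G])^{\Sg n}$.
\end{proof}

\begin{lemma}\label{two-blocks}
For $1\leq r\leq n$, the natural map $\Gamma^rA\to\Delta_r(A)$ is surjective.
If $c$ lies in its kernel $Q_r$, then $cA^{\otimes r}$ maps to zero in $\ext^rA$.
Moreover $\Delta_1(A)\cong A$, and $A\to\Delta^1(A)$ is injective.
\end{lemma}

\begin{proof}
Over $\Delta_r(A)$, the polynomial $\prod_{i>r}(\lambda-a^{(i)})$ is the quotient of the characteristic polynomial of $a$ by the monic polynomial $\prod_{i\leq r}(\lambda-a^{(i)})$.
Its coefficients therefore come from $\Gamma^rA$.
As $a$ varies they generate the image of $\Gamma^{n-r}A$, which proves surjectivity.

The projection $A^{\otimes n}\to\ext^nA$ factors through $\Delta^1(A)$, because it turns multiplication by $u^{\otimes n}$ into multiplication by $\Nm(u)$.
So if $c\in\Gamma^rA$ vanishes in $\Delta^1(A)$, the image of $cA^{\otimes r}$ in $\ext^rA$ pairs to zero with $\ext^{n-r}A$, and is zero.
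The case $r=1$ gives the last assertion.
\end{proof}

\section{Algebras over normal domains}
\label{s-normal}

Let $R$ be an integrally closed domain with fraction field $K$, and let $K^s\subset\bar K$ be separable and algebraic closures.
Let $p$ be the characteristic of $K$ if that is positive, and $1$ otherwise.
For a homomorphism $\xi\colon A\to\bar K$, let $\iota(\xi)$ be the least power of $p$ such that $\xi(a)^{\iota(\xi)}\in K^s$ for all $a\in A$.

\begin{theorem}\label{main-normal}
Let $A$ be any rank-$n$ algebra over $R$, and let $G\subset\Sg n$.
The $G$-closure data for $A$ correspond bijectively to the $G$-orbits of orderings $f$ over $\bar K$ such that:
\begin{enumerate}
\item the orbit is stable under $\Aut(\bar K/K)$;
\item for each $i$, the size of the orbit of $i$ under the stabilizer $G_f$ is divisible by $\iota(f_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Delta^G(A)$ is finite over $R$, its homomorphisms to $K$ take values in $R$.
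A homomorphism to $\bar K$ takes values in $K$ if and only if it is fixed by $\Aut(\bar K/K)$ and takes values in $K^s$.
The first condition is (1).
To show that the second is (2), we may change base and assume $R=K^s$.

The local factors $A_\xi$ of $A$ are now indexed by the homomorphisms $\xi\colon A\to\bar K$.
The direct factor $B=\bigotimes_iA_{f_i}$ of $A^{\otimes n}$ has stabilizer $G_f$, so $(A^{\otimes n})^G\to B^{G_f}$ is surjective.
Let $P$ be a Sylow $p$-subgroup of $G_f$, taken to be trivial if $p=1$.
The relative trace $B^P\to B^{G_f}$ multiplies the value at $f$ by the unit $(G_f:P)$.
Hence $(A^{\otimes n})^G$ and $B^P$ have the same image under $f$.

Choose a basis containing $1$ for each $A_\xi$.
Then $B^P$ is spanned by the $P$-orbit sums of basis tensors.
The sum over a nontrivial orbit vanishes at $f$, since its terms have equal values and their number is divisible by $p$.
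A fixed basis tensor has a single basis element $b_O$ in all the positions of each $P$-orbit $O\subset\{1,\dots,n\}$. Its value is $\prod_Of_O(b_O)^{|O|}$, where $f_O=f_i$ for $i\in O$.
All these values lie in $K^s$ if and only if $\iota(f_i)$ divides $|Pi|$ for every $i$.
This is equivalent to (2), because the sizes of the $P$-orbits inside $G_fi$ add up to $|G_fi|$ and are all divisible by its $p$-part.
\end{proof}

\begin{example}
Let $A=\Q[x]/((x^2+1)^2)$, and let $f$ send $x$ to $(i,-i,i,-i)$.
Its orbit under either $\langle(12)(34)\rangle$ or $\langle(1234)\rangle$ is $\{f,\bar f\}$, so each of these groups has a closure datum.
Every proper subgroup of either group fixes $f$ and $\bar f$, so neither datum is induced from a smaller group.
Thus minimal closure data can have nonconjugate groups even over $\Q$.
The conjugacy statement in characteristic zero announced in \cite[Remark 3.4]{Bie}, from work of Derickx, therefore needs a further hypothesis, such as that $A$ be reduced.
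\end{example}

\section{$\Ag{n-1}$-closure data}
\label{s-large}

\begin{definition}
A subgroup of $\Sg n$ is \emph{large} if it contains a conjugate of $\Ag{n-1}$.
Equivalently, it is conjugate to $\Sg n$, $\Ag n$, $\Sg{n-1}$, or $\Ag{n-1}$.
\end{definition}

\begin{theorem}\label{main-large}
If $G$ is large, then $\Delta^G(A)$ has the expected rank for every ring $R$ and every rank-$n$ algebra $A$.
For $n\geq3$ there is an exact sequence
\[0\to A\to\Delta^{\Ag{n-1}}(A)\to\ext^{n-1}A\to0.\]
\end{theorem}

\begin{proof}
The case $\Sg n$ is trivial, the case $\Ag n$ is \cite[Theorem 4.1]{BG}, and the case $\Sg{n-1}$ is in Lemma \ref{two-blocks}.
It remains to construct the exact sequence, for which we adapt the argument of \cite{BG}.

For $m\geq2$, summing over $\Ag m$ gives a natural isomorphism $\ext^mA\cong(A^{\otimes m})^{\Ag m}/\Gamma^mA$.
Indeed, the $\Sg m$-orbit of a basis tensor splits into two $\Ag m$-orbits if its entries are distinct, and is a single orbit otherwise.
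Thus we have an exact sequence of $\Gamma^nA$-modules
\[0\to(A^{\otimes n})^{\Sg{n-1}}\to(A^{\otimes n})^{\Ag{n-1}}\to\ext^{n-1}A\otimes A\to0.\]
Identify $\ext^{n-1}A$ with the $A$-module $H=\Hom_R(A,\ext^nA)$.
For a unit $u$, the element $u^{\otimes n}$ acts on $H\otimes A$ by $h\otimes a\mapsto\Nm(u)\,u^{-1}h\otimes ua$.
Requiring it to act as $\Nm(u)$ for generic $u$ amounts to imposing the relations $uh\otimes a=h\otimes ua$.
Hence
\[(H\otimes A)\otimes_{\Gamma^nA}R=H\otimes_AA=H.\]
Tensoring the sequence with $R$ now gives the claim, except for injectivity on the left.
That holds because the composite $A\to\Delta^{\Ag{n-1}}(A)\to\Delta^1(A)$ is injective.
\end{proof}

\section{Monogenic and almost monogenic algebras}
\label{s-monogenic}

\subsection{Monogenic algebras}

The following theorem shows that the hypothesis of a ``benign pair'' in \cite[Lemma 7.13]{Bie} can be dropped.
The reduction to a universal polynomial is the one Biesel used for $\Dg$.

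\begin{theorem}\label{main-monogenic}
Let $R$ be any ring, $G$ any subgroup of $\Sg n$, and $A=R[x]/(x^n-s_1x^{n-1}+\dots+(-1)^ns_n)$. Then
\[\Delta^G(A)\cong R[x_1,\dots,x_n]^G/(e_1-s_1,\dots,e_n-s_n).\]
\end{theorem}

\begin{proof}
The surjection $R[x]\to A$ splits as a map of modules, so it induces a surjection from the right side to the left.
Both sides commute with base change.
We may therefore assume that $R=\Z[s_1,\dots,s_n]$ is the ring of symmetric polynomials in $P=\Z[y_1,\dots,y_n]$, in which case the right side is $P^G$.
Over $P$ the defining polynomial is $\prod(x-y_i)$.
By \cite[Theorem 7.4]{Bie}, the assignment $x^{(i)}\mapsto y_i$ is then a closure datum over $P$ for the trivial group, and it gives a homomorphism $\Delta^G(A)\to P$.
The composite $P^G\to\Delta^G(A)\to P$ is the inclusion, so the first map is injective.
\end{proof}

\subsection{Almost monogenic algebras}

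\begin{definition}
The algebra $A$ is \emph{almost monogenic} if each local factor of each geometric fiber is of the form $k[x]/(x^m)$ or $k[x,y]/(x,y)^2$.
\end{definition}

This class includes \'etale algebras, monogenic algebras, algebras of rank at most $3$, and rings of integers of number fields.

\begin{theorem}\label{main-almost}
For a ring $R$ and a subgroup $G\subset\Sg n$, the following are equivalent:
\begin{enumerate}
\item The ring $k[x_1,\dots,x_n]^G$ is Cohen--Macaulay for every residue field $k$ of $R$.
\item $\Delta^G(A)$ has the expected rank for every almost monogenic $R$-algebra $A$ of rank $n$.
\end{enumerate}
\end{theorem}

Condition (1) holds when $|G|$ is invertible.
By a theorem of Blum-Smith and Marques \cite{BM}, it holds for all rings if and only if $G$ is generated by transpositions, double transpositions, and $3$-cycles.
In particular it always holds for $\Dg$ and for $\Sg r\times\Sg{n-r}$.

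\begin{lemma}\label{compare-cubics}
Let $k$ be a field and $A'$ a $k$-algebra of dimension $n-3$. Then
\[\dim\Delta^G\bigl(k[x,y]/(x,y)^2\times A'\bigr)\leq\dim\Delta^G\bigl(k[x]/(x^3)\times A'\bigr).\]
\end{lemma}

\begin{proof}
For a cubic algebra $B$ and a $k[\Sg3]$-module $E$, put $\Psi_B(E)=(B^{\otimes3}\otimes E)^{\Sg3}\otimes_{\Gamma^3B}k$.
By Lemma \ref{product},
\[\Delta^G(B\times A')\cong\Psi_B(E)\otimes_{\Gamma^{n-3}A'}k,\qquad E=(A'^{\otimes(n-3)}\otimes k[\Sg n/G])^{\Sg{n-3}}.\]
So it suffices to show that the functor $\Psi_{k[x,y]/(x,y)^2}$ is a direct summand of $\Psi_{k[x]/(x^3)}$.

Both cubic algebras are graded, and $\ker\Phi_B$ is the part of $\Gamma^3B$ of positive degree.
Let $E_0=E^{\Sg3}$, and for $i=1,2,3$ let $E_i$ be the invariants of the transposition fixing $i$.
Let $\tau\colon E_1\to E_0$ be the relative trace.
For monomials $a,b,c$ and a vector $v$ fixed by the stabilizer of $a\otimes b\otimes c$, write $[a,b,c;v]$ for the orbit sum of $a\otimes b\otimes c\otimes v$.
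These elements span the invariants.

First take $B=k[x,y]/(x,y)^2$, with its bigrading.
Bidegree $(0,0)$ contributes $E_0$, and bidegrees $(1,0)$ and $(0,1)$ each contribute $E_1/E_0$.
In bidegree $(2,0)$ the relations are $[1,x,x;E_0]$ and $e_1(x)[x,1,1;v]=[1,x,x;\tau v-v]$, so nothing survives.
In bidegree $(1,1)$ the relations are $[x,y,1;E_1+E_2]$.
Everything in bidegree $(2,1)$ is a multiple of $e_2(x)$, and everything in bidegree $(3,0)$ is a multiple of $e_3(x)$.
By symmetry in $x$ and $y$,
\[\Psi_B(E)=E_0\oplus(E_1/E_0)^{\oplus2}\oplus E/(E_1+E_2).\]

Now take $B=k[x]/(x^3)$. Then $\Gamma^3B$ is generated by the elements $e_j=e_j(x)$.
Degrees $0$ and $1$ contribute $E_0$ and $E_1/E_0$.
In degree $2$ the relations are $[1,x,x;E_0]$ and $[x^2,1,1;v]+[1,x,x;\tau v-v]$ for $v\in E_1$, which leaves $E_1/E_0$.
In degree $3$, the quotient by $e_3E_0$ consists of the elements $[x^2,x,1;v]$ with $v\in E$.
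The relations $e_1[x^2,1,1;v]$ and $e_2[x,1,1;v]$ kill those with $v\in E_1$, and the relations $e_1[x,x,1;v]$ kill those with $v\in E_3$.
This leaves $E/(E_1+E_3)\cong E/(E_1+E_2)$.
So the part of degree at most $3$ is the required summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-almost}]
The ring $k[x_1,\dots,x_n]^G$ is a finite graded module of rank $(\Sg n:G)$ over $k[e_1,\dots,e_n]$.
It is Cohen--Macaulay if and only if it is free, and this happens if and only if its fiber at the origin has dimension $(\Sg n:G)$.
Theorem \ref{main-monogenic}, applied to $R[x]/(x^n)$, therefore shows that (2) implies (1).

Assume (1).
By Theorem \ref{main-monogenic}, monogenic algebras over fields over $R$ have resolvent algebras of the expected rank.
Over an infinite field, a finite product of algebras $k[x]/(x^m)$ is monogenic.
Repeated use of Lemma \ref{compare-cubics} thus shows that the fibers of $\Delta^G(A)$ have dimension at most $(\Sg n:G)$.

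To prove local freeness, we may localize and make a faithfully flat extension, so that $R$ is henselian local with algebraically closed residue field.
Then $A$ is a product of monogenic algebras and free cubic algebras.
The former come from the universal monic polynomials, and the latter from the universal binary cubic form \cite[\S2]{Wood}.
Hence $A$ is a base change of a generically \'etale algebra $A_0$ over a polynomial ring $R_0$ over $\Z$.
Let $\mathfrak p\subset R_0$ be the preimage of the maximal ideal.
The module $\Delta^G(A_0)_{\mathfrak p}$ has generic rank $(\Sg n:G)$ and is generated by that many elements.
It is therefore free, and so is its base change $\Delta^G(A)$.
\end{proof}

\section{Resolvent algebras of excess rank}
\label{s-excess}

In this section we prove converses to Theorems \ref{main-large} and \ref{main-almost}.
The first shows that neither the class of groups nor the class of algebras can be enlarged.

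\begin{theorem}\label{main-separate}
Let $n\geq2$.
\begin{enumerate}
\item A subgroup $G\subset\Sg n$ is large if and only if $\Delta^G(A)$ has the expected rank for all rank-$n$ algebras over all rings.
\item A rank-$n$ algebra $A$ over any ring is almost monogenic if and only if $\Delta^{\Sg2\times\Sg{n-2}}(A)$ has the expected rank.
\end{enumerate}
\end{theorem}

The second concerns individual pairs $(G,A)$.
A permutation group is \emph{$r$-homogeneous} if it is transitive on $r$-element subsets.

\begin{theorem}\label{main-joint}
Suppose that $G$ is not large and $A$ is not almost monogenic.
Then some fiber of $\Delta^G(A)$ has dimension greater than $(\Sg n:G)$ in each of the following cases:
\begin{enumerate}
\item $n=4$.
\item The geometric fibers of $A$ are locally complete intersections.
\item $R$ is a domain in which $n!$ is invertible, $A$ is generically \'etale, and either $n\geq26$ or $G$ has no orbit of size at least $n-1$ on which it is $2$-homogeneous.
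\end{enumerate}
\end{theorem}

Together with Theorems \ref{main-large} and \ref{main-almost}, this gives the equivalence in the introduction.

\begin{corollary}
Let $A$ be generically \'etale over a domain in which $n!$ is invertible, and suppose that $n\geq26$ or that $G$ is trivial.
Then $\Delta^G(A)$ is flat if and only if $G$ is large or $A$ is almost monogenic.

In particular, let $A$ be an order in a number field of degree $n$, and let $p>n$ be prime.
The $\Sg n$-closure of $A$ has no $p$-torsion if and only if every local factor of $\bar\F_p\otimes A$ is monogenic or three-dimensional.
\end{corollary}

The proofs of both theorems rest on the module
\[Z(A)=\{c\in\Gamma^2A: c\,a^{(1)}=c\,a^{(2)}\text{ for all }a\in A\}.\]
For $A=k^n$ this is the $n$-dimensional space of functions supported on the diagonal, and all of it vanishes in the resolvent algebras.
For a local algebra we will see that relations occur only in high powers of the maximal ideal, and that these powers contain too little of $Z(A)$.

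\subsection{Relations in local algebras}

In the next two lemmas, $A=k\oplus\m$ is a local algebra of dimension $n$ over an algebraically closed field.
The \emph{order} of an element of $A^{\otimes r}$ is the largest exponent of a power of the maximal ideal containing it. The order of $0$ is infinite.

\begin{lemma}\label{relations}
Every element of $Q_r=\ker(\Gamma^rA\to\Delta_r(A))$ has order greater than $n-r$. Furthermore, $Q_2\subset Z(A)$.
\end{lemma}

\begin{proof}
Let $S$ be the quotient of $A^{\otimes r}$ by the elements of order greater than $n-r$.
Write the generic element as $u=t+a$ with $a$ generic in $\m$, so that $\Nm(u)=t^n$. Over $S$ we have
\[\Nm(u)\,(u^{\otimes r})^{-1}=\sum_{j=0}^{n-r}(-1)^jt^{n-r-j}\sum_{i_1+\dots+i_r=j}a^{i_1}\otimes\dots\otimes a^{i_r}.\]
The right side is a form of degree $n-r$, and the left side shows that it is multiplicative.
It therefore defines a homomorphism $\Gamma^{n-r}A\to S$.
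Together with $\Gamma^rA\to S$ this is a closure datum over $S$, so $Q_r$ vanishes in $S$.

If $c\in Q_2$, then $c\,a^{(1)}$ vanishes in $\ext^2A$ by Lemma \ref{two-blocks}.
It is thus a symmetric tensor, and so equals $c\,a^{(2)}$.
\end{proof}

\begin{lemma}\label{order-bound}
Suppose that $A$ is not monogenic, and let $N\geq3n/4$ be an integer.
Let $U$ be the space of elements of $Z(A)$ whose component in $\m\otimes\m$ has order at least $N$. Then $\dim U<n$.
\end{lemma}

\begin{proof}
Let $B=\bigoplus B_i$ be the associated graded ring of $A$, and let $h_i=\dim B_i$, so that $h_1\geq2$.
We use the following consequence of Macaulay's theorem \cite[Theorem 4.2.10]{BH}: if $h_i\leq i$, then $h_j\leq h_i$ for all $j\geq i$.
The leading forms of the elements of $U$ span a graded subspace $U'\subset Z(B)$ of the same dimension.
Write $c_{i,j}$ for the component of a tensor $c$ in $B_i\otimes B_j$.

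Suppose that $c\in Z(B)$ is homogeneous of degree $j$ and $c_{0,j}\neq0$.
Contraction with $c$ is a $B$-linear map $B^*\to B$ that is nonzero on the one-dimensional socle of $B^*$, so it is an isomorphism.
Thus $c$ has rank $n\geq3$, and hence has a nonzero component in $B_+\otimes B_+$.
Also $h_i=h_{j-i}$, so $h_{j-1}\geq2$.
By Macaulay's theorem $h_i\geq2$ for $0<i<j$, whence $j\leq n/2<N$.
It follows that every nonzero homogeneous element of $Z(B)$ has a nonzero component in $B_+\otimes B_+$.
Therefore $U'$ lies in degrees at least $N$, and then also in $B_+\otimes B_+$.

Now let $c\in U'$ be nonzero and homogeneous, and choose $c_{i,j}\neq0$ with $j$ maximal.
Then $1\leq i\leq j$ and $i+j\geq N$.
For $a\in B_1$, the equation $c\,a^{(1)}=c\,a^{(2)}$ in bidegree $(i,j+1)$ says that $c_{i,j}a^{(2)}=0$.
So $c_{i,j}\in B_i\otimes\Sigma_j$, where $\Sigma_j$ is the part of the socle of $B$ in degree $j$.
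Let $j_1\geq\dots\geq j_\ell$ be the degrees of a homogeneous basis of $\bigoplus_{j\geq N/2}\Sigma_j$.
Filtering each graded piece of $U'$ by $j$ gives
\begin{equation}\label{socle-count}
\dim U\leq\sum_{\nu=1}^{\ell}\ \sum_{i=\max(1,N-j_\nu)}^{j_\nu}h_i.
\end{equation}
If $\ell\leq1$, this is at most $n-1$.

Suppose that $\ell\geq2$.
Then $h_{j_2}\geq2$. This is clear if $j_1=j_2$, and otherwise $B_{j_2}$ contains both a nonzero socle element and an element outside the socle.
Hence $h_i\geq2$ for $1\leq i\leq j_2$, and
\[n\geq1+j_1+j_2.\]
If $\ell\geq3$, the same argument in the quotient of $B$ by the third socle element gives $h_{j_3}\geq3$.
Then $h_i\geq3$ for $2\leq i\leq j_3$, so $n\geq j_1+j_2+j_3\geq3N/2>n$, which is absurd.

Thus $\ell=2$.
Since $N-j_\nu\leq j_2$, we have $\sum_{i<N-j_\nu}h_i\geq2(N-j_\nu)-1$ for $\nu=1,2$.
We also have $\sum_{i>j_2}h_i\geq j_1-j_2$.
So the right side of \eqref{socle-count} is at most
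\[2n+2-4N+2(j_1+j_2)-(j_1-j_2)\leq4(n-N)-(j_1-j_2)\leq n-(j_1-j_2).\]
This finishes the proof unless $j_1=j_2=j$.
In that case \eqref{socle-count} is strict, because $c_{j,j}$ must be symmetric while $B_j\otimes\Sigma_j$ contains nonsymmetric tensors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-separate}(2)]
One direction is Theorem \ref{main-almost}.
For the other we may work over an algebraically closed field.
Lemmas \ref{product} and \ref{two-blocks} give
\[\dim\Delta_2(A_1\times A_2)=\dim\Delta_2(A_1)+n_1n_2+\dim\Delta_2(A_2),\]
where $\Delta_2$ of a one-dimensional algebra is taken to be zero.
So the excess $\dim\Delta_2(A)-\binom n2$ is additive in products, and it vanishes on almost monogenic algebras.
If $A$ is local and nonmonogenic with $n\geq4$, then Lemma \ref{relations} and Lemma \ref{order-bound} with $N=n-1$ give $\dim Q_2<n$.
Hence $\dim\Delta_2(A)=\binom{n+1}2-\dim Q_2>\binom n2$.
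\end{proof}

\subsection{Excess representations}

Over a field in which $n!$ is invertible, let $W_\lambda$ be the irreducible representation of $\Sg n$ indexed by the partition $\lambda$.

\begin{proposition}\label{excess}
Let $A$ be generically \'etale over a domain $R$ in which $n!$ is invertible, and let $\bar A$ be a geometric fiber that is not almost monogenic.
If $2\leq r\leq(n+12)/8$, then $\Delta^1(\bar A)$ contains the direct sum of the regular representation and $W_{(n-r,r)}$.
\end{proposition}

\begin{proof}
We already know that $\Delta^1(\bar A)$ contains the regular representation, so we need only show that $W_{(n-r,r)}$ has excess multiplicity.
Note that $n\geq4$, so $r\leq n/2$.
Replace $R$ by a valuation ring of the algebraic closure of its fraction field, centered at the given point.
Then $R$ is henselian with algebraically closed residue field, and we may take $\bar A$ to be the closed fiber.

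First suppose that $\bar A$ is local, with maximal ideal $\m$.
On any representation of $\Sg n$, averaging over $\Sg r$ maps the $(\Sg{r-1}\times\Sg{n-r+1})$-invariants injectively to the $(\Sg r\times\Sg{n-r})$-invariants, since the inclusion matrix of $(r-1)$-sets in $r$-sets has full rank.
By Young's rule, the dimension of the cokernel is the multiplicity of $W_{(n-r,r)}$.
Let $E$ be the cokernel of the averaging map $\Delta_{r-1}(A)\to\Delta_r(A)$.
It suffices to find a torsion element of $E$ that is nonzero in the closed fiber, for then the closed fiber has larger dimension than the generic fiber.

Identify $\Sym^rA$ with $\Gamma^rA$ by averaging.
By Lemma \ref{two-blocks}, $E$ is the quotient of $\Sym^rA$ by $1\cdot\Sym^{r-1}A+Q_r$.
By Lemma \ref{relations}, its closed fiber maps onto the quotient of $\Sym^r\m$ by the elements of order greater than $n-r$.

The submodule $Z(A)\subset\Gamma^2A$ is saturated and has rank $n$.
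It is therefore a direct summand, and reduces to an $n$-dimensional subspace of $Z(\bar A)$.
Apply Lemma \ref{order-bound} with $N=n-2r+3\geq3n/4$.
We obtain $c\in Z(A)$ whose image in $\Sym^2\m$ has order at most $n-2r+2$.
Let $x\in A$ lift an element of $\m\setminus\m^2$.
Order is additive in the polynomial ring $\Sym\m$, so the image of $c\,x^{r-2}$ in $\Sym^r\m$ has order at most $n-r$.
Thus $c\,x^{r-2}$ is nonzero in the closed fiber of $E$.
It vanishes in the generic fiber, because there $c$ vanishes on every pair of distinct points.
This proves the local case.

In general, write $A=A_1\times A_2$, where $\bar A_1$ is local and nonmonogenic of dimension $m\geq4$.
Put $s=\max(2,r-n+m)$, so that $s\leq(m+12)/8$.
By the local case and Lemma \ref{product}, $\Delta^1(\bar A)$ contains the direct sum of the regular representation and $\Ind_{\Sg m}^{\Sg n}W_{(m-s,s)}$.
The diagram $(n-r,r)$ contains $(m-s,s)$, so the branching rule completes the proof.
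\end{proof}

\begin{lemma}\label{four-points}
Let $K$ be algebraically closed of characteristic zero, and let $B=K[x,y]/(x^2,y^2)$.
Let $B'$ be a $K$-algebra of dimension $n-4\geq0$ that is locally a complete intersection.
If $G$ is not large, then $\dim\Delta^G(B\times B')>(\Sg n:G)$.
\end{lemma}

\begin{proof}
A finite algebra $K[[x_1,\dots,x_d]]/(f_1,\dots,f_d)$ is the closed fiber of the finite free, generically \'etale extension $K[[f_1,\dots,f_d]]\subset K[[x_1,\dots,x_d]]$.
By Lemma \ref{product}, $\Delta^1(B')$ therefore contains the regular representation.
Proposition \ref{excess} applies to $B$ with $r=2$.
So $\Delta^1(B\times B')$ contains the direct sum of the regular representation and $\Ind_{\Sg4}^{\Sg n}W_{(2,2)}$.
Suppose that the latter has no nonzero $G$-invariants. We show that $G$ is large.

The representation $W_{(2,2)}$ is the nontrivial summand of the permutation representation on the three pairings of four letters.
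A subgroup of $\Sg4$ without a $3$-cycle is a $2$-group, so it fixes a pairing and has invariants in $W_{(2,2)}$.
By Mackey's formula, every set of four letters must therefore contain the support of a $3$-cycle in $G$.

Alternating groups on overlapping sets of at least three letters generate the alternating group on the union.
Hence the $3$-cycles in $G$ generate a product of alternating groups on disjoint blocks.
Choose a block with at least three letters.
If two letters lay outside it, these two together with two letters of the block would support no $3$-cycle of $G$.
So the block has at least $n-1$ letters, and $G$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-joint}]
Let $\bar A$ be a geometric fiber, over a field $k$, that is not almost monogenic.

(1) Here $\bar A$ is local with Hilbert function $(1,2,1)$ or $(1,3)$.
It has a basis $1,x,y,z$ with
\[x^2=\alpha z,\qquad xy=\beta z,\qquad y^2=\gamma z,\qquad xz=yz=z^2=0.\]
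The same table defines an algebra over $\Z[\alpha,\beta,\gamma]$ whose geometric generic fiber is the algebra $B$ of Lemma \ref{four-points}.
The claim follows by semicontinuity.

(2) Write each local factor of $\bar A$ as $k[[x_1,\dots,x_d]]/(f_1,\dots,f_d)$, with no constant or linear terms in the $f_i$.
Let $\mathcal O$ be $k$ in characteristic zero, and the ring of Witt vectors of $k$ otherwise.
Lift the $f_i$ to series $F_i$ over $\mathcal O$, again without constant or linear terms.
In one factor with $d\geq2$, replace the $F_i$ by
\[F_1+tx_1^2,\quad F_2+tx_2^2,\quad F_3+tx_3,\quad\dots,\quad F_d+tx_d.\]
Since we have lifted regular sequences, we obtain a finite free $\mathcal O[[t]]$-algebra with closed fiber $\bar A$, all of whose fibers are locally complete intersections.

Consider the origin of the modified factor in the geometric generic fiber.
There the last $d-2$ equations express $x_3,\dots,x_d$ as series of order at least $2$ in $x_1,x_2$.
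The quadratic parts of the two remaining equations are coprime, because their resultant is a monic quartic in $t$ over $\mathcal O$.
This local factor is thus a complete intersection with Hilbert function $(1,2,1)$, and is isomorphic to $B$.
Lemma \ref{four-points} and semicontinuity give the claim.

(3) Let $o_r$ be the number of orbits of $G$ on $r$-element subsets.
For $1\leq r\leq n/2$ we have $\dim W_{(n-r,r)}^G=o_r-o_{r-1}$.
By Proposition \ref{excess}, it suffices to find $r$ with $2\leq r\leq(n+12)/8$ and $o_r>o_{r-1}$.

Now $o_2$ is at least $\binom{o_1}2$ plus the number of orbits with more than one letter.
Since $n\geq4$, we get $o_2>o_1$ unless $G$ is $2$-homogeneous on an orbit of size $n$ or $n-1$.
In that remaining case we have assumed $n\geq26$, so we are done unless $o_1=o_2=o_3=o_4$.
Then $G$ is $4$-homogeneous on that orbit, which has at least $25$ letters.

By Kantor's theorem \cite{Kan}, a $4$-homogeneous group of degree at least $8$ is $4$-transitive, or has degree $9$, or is $\mathrm{P\Gamma L}_2(32)$ in degree $33$.
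By the classification of finite simple groups, a $4$-transitive group of degree at least $25$ contains the alternating group; see \cite{Cam}.
As $G$ is not large, it must be $\mathrm{P\Gamma L}_2(32)$, with $n=33$ or $34$.
Its order $163680$ is less than $\binom{33}5=237336$, so $o_5>o_4$ and we may take $r=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-separate}(1)]
For $n\leq3$ every subgroup is large.
So the assertion follows from Theorem \ref{main-large} and from Lemma \ref{four-points} with $B'=K^{n-4}$.
\end{proof}

\section{$\Dg$-closure data}
\label{s-D4}

\subsection{A functional equation}

We now describe the $\Dg$-closure data of all quartic algebras, including those whose resolvent algebras have excess rank.
The proof applies equally to the stabilizer $\Sg m\wr\Sg2\subset\Sg{2m}$ of the partition into the first $m$ and the last $m$ letters.
We take $\Dg=\Sg2\wr\Sg2$, a conjugate of the group used in \cite{Bie}.
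Put
\[\Lambda(a)=a^{(1)}\cdots a^{(m)}+a^{(m+1)}\cdots a^{(2m)}.\]

\begin{theorem}\label{main-D4}
Let $R$ be any ring and $A$ any $R$-algebra of rank $2m$.
The assignment $\phi\mapsto q=\phi\circ\Lambda$ is a bijection from the $(\Sg m\wr\Sg2)$-closure data for $A$ to the forms $q$ of degree $m$ on $A$ that satisfy
\begin{gather}
q(1+\epsilon a)=2+\epsilon\Tr(a)\qquad(\epsilon^2=0),\label{normalization}\\
q(ab^2)-q(b)q(ab)+\Nm(b)q(a)=0\label{dalembert}
\end{gather}
for all elements $a,b$ of all base changes of $A$.
\end{theorem}

When $b$ is a unit, \eqref{dalembert} can be rewritten as d'Alembert's equation
\begin{equation}\label{units}
q(a)q(b)=q(ab)+\Nm(b)q(ab^{-1}).
\end{equation}
Chenevier uses this identity to describe two-dimensional determinants on group algebras \cite[Lemma 7.7]{Che}, and our proof is modeled on that description.
Here the determinant must be defined on $\Gamma^mA$, and \eqref{normalization} makes this possible even when $2$ is a zerodivisor.

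\begin{proof}
Put $B=\Gamma^mA$ and $\gamma(a)=a^{\otimes m}$, so that $(A^{\otimes2m})^{\Sg m\wr\Sg2}=\Gamma^2B$.
We have $\Lambda(1+\epsilon a)=2+\epsilon e_1(a)$.
Moreover $\gamma(b)\otimes1$ and $1\otimes\gamma(b)$ are roots of $Y^2-\Lambda(b)Y+b^{\otimes2m}$.
So the form attached to a closure datum satisfies \eqref{normalization} and \eqref{dalembert}.

Conversely, let $q$ satisfy these identities.
Let $T\colon B\to R$ be the linear map with $T\circ\gamma=q$, and put
\[\beta(x,y)=T(x)T(y)-T(xy).\]
A closure datum is the same as a multiplicative quadratic form $D$ on $B$ with $D\circ\gamma=\Nm$.
It gives rise to $q$ if and only if the polar form of $D$ is $\beta$.
Indeed, one direction follows from
\[x\otimes y+y\otimes x=e_1(x)e_1(y)-e_1(xy)\]
in $\Gamma^2B$, and the other from $\beta(x,1)=T(x)$.
We must show that exactly one such $D$ exists.
This is a local question, so assume that $A$ has a generic element $u$. Write $\gamma(u)=\sum_\alpha t^\alpha\gamma_\alpha$, where the $\gamma_\alpha$ form a basis of $B$.

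We will use the following observation, which remains valid after base change:
\begin{quote}
$(*)$ A quadratic form on $B$ that has zero polar form and vanishes at $\gamma(u)$ is zero.
\end{quote}
Indeed, such a form is $\sum d_\alpha x_\alpha^2$, and its value at $\gamma(u)$ is $\sum d_\alpha t^{2\alpha}$.
In particular, $D$ is unique.

To construct $D$, note that \eqref{units} says
\begin{equation}\label{beta-units}
\beta(\gamma(a),\gamma(b))=\Nm(b)\,q(ab^{-1})
\end{equation}
for units $b$.
Take $b=u$ and $a=u+\epsilon\theta_i$, and write $\partial_i=\partial/\partial t_i$. By \eqref{normalization},
\[\beta(\gamma(u),\gamma(u))=2\Nm(u),\qquad\beta(\partial_i\gamma(u),\gamma(u))=\partial_i\Nm(u).\]
Order the multi-indices, put $\beta_{\alpha\alpha'}=\beta(\gamma_\alpha,\gamma_{\alpha'})$, and let
\[P=\Nm(u)-\sum_{\alpha<\alpha'}\beta_{\alpha\alpha'}t^{\alpha+\alpha'}.\]
The two preceding identities become
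\[2P=\sum_\alpha\beta_{\alpha\alpha}t^{2\alpha},\qquad t_i\partial_iP=\sum_\alpha\alpha_i\beta_{\alpha\alpha}t^{2\alpha}.\]
If a monomial has an odd exponent, its coefficient in $P$ is killed both by $2$ and by that exponent, so it is zero.
Hence $P=\sum d_\alpha t^{2\alpha}$ with $2d_\alpha=\beta_{\alpha\alpha}$. The quadratic form
\[D\Bigl(\sum x_\alpha\gamma_\alpha\Bigr)=\sum_\alpha d_\alpha x_\alpha^2+\sum_{\alpha<\alpha'}\beta_{\alpha\alpha'}x_\alpha x_{\alpha'}\]
then has polar form $\beta$ and satisfies $D\circ\gamma=\Nm$. In particular $D(1)=1$.

It remains to show that $D$ is multiplicative. We have
\begin{align}
\beta(\gamma(a)y,\gamma(a)z)&=\Nm(a)\beta(y,z),\label{beta-one}\\
\beta(x,x')\beta(y,z)&=\beta(xy,x'z)+\beta(xz,x'y).\label{beta-two}
\end{align}
By multilinearity, it is enough to check these when $x,x',y,z$ are images of units under $\gamma$.
Then \eqref{beta-one} is immediate from \eqref{beta-units}, and \eqref{beta-two} reads
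\[\Nm(bd)\,q(a/b)\,q(c/d)=\Nm(bd)\,q\bigl(ac/(bd)\bigr)+\Nm(bc)\,q\bigl(ad/(bc)\bigr),\]
which is an instance of \eqref{units}.

Now apply $(*)$ three times.
By \eqref{beta-one} and \eqref{beta-two}, the form $x\mapsto\beta(xy,xz)-D(x)\beta(y,z)$ is zero.
By \eqref{beta-one} and the multiplicativity of the norm, the form $x\mapsto D(x\gamma(a))-D(x)\Nm(a)$ is zero.
These two facts say that $y\mapsto D(xy)-D(x)D(y)$ satisfies the hypotheses of $(*)$, so it is zero as well.
\end{proof}

\begin{corollary}
Let $A$ be a free quartic algebra over a reduced ring $R$.
Its $\Dg$-closure data correspond to the roots in $R[t_1,\dots,t_4]$ of the cubic resolvent of the characteristic polynomial of $u=\sum t_i\theta_i$, where the $\theta_i$ are any basis.
\end{corollary}

\begin{proof}
A closure datum gives the root $q(u)$.
Conversely, over an algebraically closed field every root has the form $f_1(u)f_2(u)+f_3(u)f_4(u)$ for an ordering $f$.
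It is therefore a quadratic form satisfying \eqref{normalization} and \eqref{dalembert}.
The same holds over $R$, which embeds in a product of such fields.
\end{proof}

\begin{example}
Let $R=\F_p[\eta]/(\eta^2)$ and $A=R[x,y]/(x^2,y^2)$.
For any binary quadratic form $g$ over $\F_p$, put
\[q(r+sx+ty+wxy)=2r^2+\eta\,g(s,t).\]
Then \eqref{normalization} holds, and \eqref{units} reduces to the parallelogram law for $g$.
So $A$ has at least $p^3$ closure data for $\Dg$.
A cubic $R$-algebra has at most $p^2$ homomorphisms to $R$, as one sees from the tangent spaces of its closed fiber.
Thus no cubic algebra gives even the correct number of closure data.
\end{example}

\subsection{Cubic resolvent rings}

A \emph{cubic resolvent} of a quartic algebra $A$ consists of a cubic algebra $C$, a quadratic map $\psi\colon A/R\to C/R$, and an isomorphism $\delta\colon\ext^4A\to\ext^3C$.
One requires that $C$ be the algebra of the binary cubic form $\operatorname{Det}\psi$, and that
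\begin{equation}\label{resolvent-identity}
\delta(1\wedge a\wedge b\wedge ab)=1\wedge\psi(a)\wedge\psi(b);
\end{equation}
see \cite{Bha} and \cite[\S3]{Wood}.
We use two facts.
First, the stack of quartic algebras with a cubic resolvent is $[\mathbb A^{12}_\Z/H]$, where $H\subset\mathrm{GL}_2\times\mathrm{GL}_3$ is defined by $\det g\det h=1$ \cite[Theorem 1.1]{Wood}.
Second, over a field $K$ of characteristic zero, the only cubic resolvent of $K^4$ up to isomorphism is the classical one, with $C=K^3$ and $\psi$ given by the three conjugates of $\Lambda$; see \cite{Bha} and \cite[\S8]{OD}.

\begin{theorem}\label{main-cubic}
Let $A$ be a quartic algebra over any ring $R$, with a cubic resolvent $C$.
There is a natural homomorphism $\rho\colon\Delta^{\Dg}(A)\to C$ with $\rho(\Lambda(a))\equiv\psi(a)$ modulo $R$, and the following hold.
\begin{enumerate}
\item If no geometric fiber of $A$ is $k[x,y,z]/(x,y,z)^2$, then $\rho$ is surjective and its kernel consists of nilpotents.
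If also $R$ is reduced, the $\Dg$-closure data for $A$ correspond to the $R$-algebra homomorphisms $C\to R$.
\item If no geometric fiber of $A$ is both local and nonmonogenic, then $\rho$ is an isomorphism, and this correspondence holds with no condition on $R$.
\item If some geometric fiber is local and nonmonogenic, then no cubic algebra parameterizes the $\Dg$-closure data for $A$ compatibly with base change.
\end{enumerate}
\end{theorem}

\begin{proof}
The elements $\Lambda(a)$ generate $\Delta^{\Dg}(A)$ as an algebra.
Indeed, the tensors $\gamma(a)=a\otimes a$ span $B=\Gamma^2A$, so $\Gamma^2B$ is spanned by the elements $a^{\otimes4}$ and $\Lambda(a)\Lambda(b)-\Lambda(ab)$.

Suppose first that $R$ is a normal domain with fraction field $K$ of characteristic zero, and that $A$ is generically \'etale.
Over $\bar K$, both $\Delta^{\Dg}(A)$ and $C$ become $\bar K^3$, and $\rho$ exists by the second fact above.
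Any such $\rho$ is an isomorphism, and it is unique because a nontrivial permutation acts nontrivially on $\bar K^3/\bar K$.
So $\rho$ descends to $K$.
Each $\rho(\Lambda(a))$ is integral over $R$ and lies in $C+K$, so it lies in $C$.
Thus $\rho$ exists and is unique over $R$.

This applies to the universal pair over $\mathbb A^{12}_\Z$.
Uniqueness over $H\times\mathbb A^{12}_\Z$ shows that the resulting map is $H$-equivariant.
It therefore descends to the stack, and defines $\rho$ for every pair $(A,C)$.

We claim that $\Spec C\to\Spec\Delta^{\Dg}(A)$ is surjective.
It suffices to check this for the universal pair, where the image is closed and contains the generic fiber.
Given a point of the base, choose a valuation ring of $\bar K$ centered there.
A generic ordering specializes along it to an ordering at that point, and by permuting we obtain every ordering there.
So the generic fiber is dense, which proves the claim.
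Hence $\ker\rho$ always consists of nilpotents.

For (1), by \eqref{resolvent-identity} it remains to find a basis $1,a,b,ab$ of each geometric fiber.
If the fiber is generated by $x$, take $a=x$ and $b=x^2$.
If it is $k\times k[x,y]/(x,y)^2$, take $a=(1,x)$ and $b=(1,y)$.
Otherwise it is local with Hilbert function $(1,2,1)$, and we take generators $a,b$ of the maximal ideal with $ab\neq0$.

The hypothesis of (2) says exactly that $A$ is almost monogenic.
By Theorem \ref{main-almost} and part (1), $\rho$ is then a surjection between locally free modules of rank $3$, so it is an isomorphism.
Finally, (3) follows from Theorem \ref{main-joint}(1).
\end{proof}

\end{document}
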